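\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lettered}{Theorem}
\renewcommand{\thelettered}{\Alph{lettered}}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Eul}{Eul}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}

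\title[Rank approximation in positive characteristic]{Rank approximation by rational representations in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a matrix over the group algebra of a semisimple group over a field of characteristic $p$. We prove that its normalized ranks in irreducible rational representations converge, provided that the central character is fixed and the dimension grows on every simple factor. This settles the convergence problem in the positive characteristic counterpart of a conjecture of Guerrero S\'anchez and Jaikin-Zapirain. The growth condition cannot be weakened. Weyl modules give the same limit, and the limit can be computed on congruence quotients. The proof degenerates a tensor product of Frobenius twists to a module over a jet group. As an application we obtain an asymptotic form of Garland's vanishing theorem for cocompact lattices in $SL_n$ and $PGL_n$ over local fields of characteristic $p$, with coefficients in the defining characteristic.
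\end{abstract}

\maketitle

\section*{Introduction}

The homology of an infinite linear group can be made to grow in two ways: by passing to subgroups of increasing index, or by taking coefficients in representations of increasing weight. Over the complex numbers the first kind of growth is governed by $\ell^2$-invariants, as L\"uck's approximation theorem~\cite{Luc} shows. Introductions to this circle of ideas can be found in~\cite{JZ,Ki}.

The second kind is less well understood. Bounds for arithmetic subgroups of products of copies of $SL_2$ were obtained by Marshall~\cite{Ma} and Fu~\cite{Fu}. Guerrero S\'anchez and Jaikin-Zapirain~\cite{GJ} then proposed a general picture for subgroups of complex semisimple groups. They conjecture that the normalized ranks of a matrix over the group algebra, taken in irreducible representations whose highest weights move away from the walls, approximate its von Neumann rank (twisted by the central character) with a controlled error. They prove this for products of copies of $SL_2$.

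In characteristic $p$ there is no von Neumann rank, and no general substitute for L\"uck's theorem is available, see the discussion in~\cite{ABFG}. Mod $p$ homology growth can also differ from the $\ell^2$-Betti numbers~\cite{AOS}. So here even the existence of a limit is in doubt. This is the problem that we solve.\vspace{2mm}

\centerline{
\begin{minipage}{.85\textwidth}
\emph{\textbf{Question.} Let $G$ be a semisimple group over a field of characteristic $p$. Do the normalized ranks of a matrix over its group algebra converge in large representations of $G$? If so, what takes the place of the von Neumann rank?}
\end{minipage}
}\vspace{2mm}

Let us fix the setting. Let $G=G_1\times\dots\times G_u$ be a split simply connected semisimple group over $\bF_p$ with almost simple factors $G_a$. By a \emph{$G$-module} we mean a nonzero finite-dimensional rational representation defined over $\bF_p$. All irreducible modules and all Weyl modules are of this kind. Each of them is an outer product $V_1\boxtimes\dots\boxtimes V_u$, and we call $\min_a\dim V_a$ its \emph{size}. Let $Z$ be the centre of $G(\overline{\bF}_p)$, a finite group of order prime to $p$. A module has \emph{type} $\chi$ if $Z$ acts on it by the character $\chi$. Finally, let $K$ be any field of characteristic $p$ and let $A$ be a matrix with $b$ columns over $K[G(K)]$. For a $G$-module $V$ put $V_K=V\otimes K$ and
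\[
\rk_V(A)=\frac{\dim_K A\,V_K^{\,b}}{\dim V}.
\]

One cannot simply ask that the highest weights leave the walls, because Frobenius twisting multiplies the highest weight by $p$ without changing the dimension. The correct parameter turns out to be the size.

\begin{lettered}[cf.\ Theorems~\ref{main} and~\ref{weyl}]\label{thma}
For every character $\chi$ of $Z$ there is a number $\rk^\chi(A)$ such that
\[
\lim_{k\to\infty}\rk_{V_k}(A)=\rk^\chi(A)
\]
for every sequence $V_k$ of irreducible modules, or of Weyl modules, that have type $\chi$ and sizes tending to infinity. If a subring over which $A$ is defined is embedded into $\bF_q[[\pi]]$ with $Z\subset G(\bF_q)$, then $\rk^\chi(A)$ is the limit of the normalized ranks of $A$ in the $\chi$-parts of the regular modules of the finite groups $G(\bF_q[\pi]/\pi^N)$.
\end{lettered}

Such an embedding always exists. For almost simple $G$ the hypothesis on sizes just says that $\dim V_k\to\infty$, and Remark~\ref{sharp} shows that it is necessary. The theorem implies that $\dim H_i(\Gamma,V_k)/\dim V_k$ converges for every subgroup $\Gamma\subset G(K)$ of type $FP_\infty$.

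We compute these limits in a case of arithmetic interest. By Garland~\cite{Ga} and Casselman~\cite{Ca}, a cocompact lattice in $SL_n$ over a nonarchimedean local field has no complex cohomology in degrees $0<i<n-1$. Their proofs rely on positivity and do not apply to coefficients of characteristic $p$.

\begin{lettered}[cf.\ Theorem~\ref{garland}]\label{thmb}
Let $E$ be a local field of characteristic $p$ and $\Gamma$ a cocompact lattice in $SL_n(E)$ or $PGL_n(E)$. Let $V$ run over the irreducible modules or the Weyl modules of the ambient group, with $\dim V\to\infty$. Then $\dim H_i(\Gamma,V_E)=o(\dim V)$ for $i<n-1$. If $\Gamma$ is torsion-free, then $\dim H_{n-1}(\Gamma,V_E)/\dim V$ tends to the absolute value of the Euler characteristic of $\Gamma$.
\end{lettered}

The only predecessors of Theorem~\ref{thma} in characteristic $p$ that we know of concern finite groups. There, large tensor and symmetric powers of a faithful module are close to being projective~\cite{BK,Br,BS}, and Lemma~\ref{free} is a version of this fact. The idea of comparing weight with level by reducing an integral form of a representation appears in~\cite{Ma}. The arguments of~\cite{Fu,GJ} rest on Noetherian Iwasawa algebras of $p$-adic Lie groups, which have no analogue for $G(\bF_q[[\pi]])$.

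Our main new step is Lemma~\ref{fusion}. By Steinberg's theorem, a large irreducible module is a product of many Frobenius twists. For the obvious integral form, the high twists do not detect congruence subgroups. We regard the twists instead as evaluation modules at the points $\pi^{p^j}$ and let these points collide modulo $\pi$. The resulting module detects arbitrarily deep congruence quotients. This degeneration is modelled on the fusion product of Feigin and Loktev~\cite{FL}, and its construction is close to Ferrand's norm functor~\cite{Fe}. For Theorem~\ref{thmb} we combine it with an exact sequence of Lusztig~\cite{Lus}.

Two limitations should be stated. We prove convergence but give no error term, so the quantitative part of the conjecture in~\cite{GJ} has no counterpart here. We also do not treat characteristic zero.

\section{Generalities on normalized ranks}\label{generalities}

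Throughout, $\Bbbk=\overline{\bF}_p$, $\fo=\Bbbk[[\pi]]$, $\bK=\Bbbk((\pi))$ and $\fo_e=\fo/\pi^e\fo$. Let $\cG$ be a group and $A$ a matrix with $b$ columns over $\fo[\cG]$. Let $M\ne0$ be either an $\fo[\cG]$-module of finite length $\ell(M)$ over $\fo$, or a $\bK[\cG]$-module of finite dimension $\ell(M)$. In both cases we set
\[
\rk_M(A)=\ell(AM^b)/\ell(M)\in[0,b].
\]

\begin{lemma}\label{filtration}
For an exact sequence $0\to M'\to M\to M''\to0$ we have
\[
\ell(M)\rk_M(A)\ge\ell(M')\rk_{M'}(A)+\ell(M'')\rk_{M''}(A),
\]
with equality if the sequence splits.
\end{lemma}
\begin{proof}
The module $AM^b$ surjects onto $A(M'')^b$, and the kernel contains $A(M')^b$. The split case is clear.
\end{proof}

A \emph{form} of a finite-dimensional $\bK[\cG]$-module is a finitely generated $\fo[\cG]$-submodule that is free of finite rank over $\fo$ and spans the module over $\bK$.

\begin{lemma}\label{reduction}
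Let $\Lambda$ be a form of $M$. Then $\rk_{\Lambda/\pi^e\Lambda}(A)$ is nondecreasing in $e$ and tends to $\rk_M(A)$.
\end{lemma}
\begin{proof}
Let $\pi^{d_1},\dots,\pi^{d_r}$ be the nonzero elementary divisors of the map that $A$ defines on $\Lambda^b$. Then $\rk_M(A)=r/\dim M$, while
\[
\rk_{\Lambda/\pi^e\Lambda}(A)=\frac1{\dim M}\sum_{i=1}^r\max(1-d_i/e,\,0).\qedhere
\]
\end{proof}

The next standard observation moves our problem to a compact group.

\begin{lemma}\label{embedding}
Every finitely generated integral domain $R$ over $\bF_p$ embeds into $\bF_q[[\pi]]$ for some $q$.
\end{lemma}
\begin{proof}
By Noether normalization, $R$ is finite over a polynomial ring. This polynomial ring embeds into $\bF_p[[t]]$, which has infinite transcendence degree. The embedding extends to an embedding of the fraction field of $R$ into a finite extension of $\bF_p((t))$. The image of $R$ is integral over $\bF_p[[t]]$. So it lies in the ring of integers of this extension, which has the form $\bF_q[[\pi]]$.
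\end{proof}

A matrix $A$ over $K[G(K)]$ has its entries in $R[G(R)]$ for some finitely generated subring $R\subset K$. In a $G$-module it then acts by a matrix over $R$, whose rank does not depend on the field containing $R$. We fix an embedding
\[
R\subset\cO=\bF_q[[\pi]]\subset\fo,\qquad q=p^f,
\]
enlarging $q$ so that $Z\subset G(\bF_q)$. From now on $\cG=G(\cO)$, and we regard $A$ as a matrix over $\fo[\cG]$. Thus $\rk_V(A)=\rk_{V_\bK}(A)$.

We need two facts from representation theory, both found in~\cite[II.2--II.3]{Ja}. First, the irreducible $G$-modules $L(\la)$ are defined over $\bF_p$ and are absolutely irreducible. Second, write $\la=\sum_jp^j\la_j$, where the \emph{digits} $\la_j$ are restricted, i.e.\ have all their coordinates in $[0,p-1]$. Then Steinberg's theorem gives
\begin{equation}\label{steinberg}
L(\la)\cong\bigotimes_jL(\la_j)^{[j]}.
\end{equation}
Here, if an element acts on $V$ by a matrix $g$, then it acts on $V^{[j]}$ by the matrix $g^{[j]}$ whose entries are the $p^j$-th powers of those of $g$. There are finitely many restricted weights, and $\dim L(\la_j)\ge2$ whenever $\la_j\ne0$.

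\section{Congruence quotients and regular modules}\label{congruence}

Let $\cG(N)$ be the kernel of the surjection $\cG\to G(\cO/\pi^N)$. The group $\cG(1)$ is pro-$p$ and meets $Z$ trivially. For an open subgroup $\cN\subset\cG(1)$ that is normal in $\cG$, and a character $\chi\colon Z\to\Bbbk^*$, define the $\Bbbk[\cG]$-module
\[
R^\chi_\cN=\Ind_{Z\cN}^{\cG}\chi,
\]
where $\chi$ is extended trivially to $\cN$. We abbreviate $R^\chi_{\cG(N)}$ to $R^\chi_N$. Unmarked tensor products with these modules are taken over $\Bbbk$.

\begin{lemma}\label{induced}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item We have $\Bbbk[\cG/\cN]=\bigoplus_\chi R^\chi_\cN$. In particular, $R^\chi_\cN$ is projective and injective over $\Bbbk[\cG/\cN]$.
\item If $\cN'\subset\cN$, then $R^\chi_{\cN'}$ has a filtration with all quotients isomorphic to $R^\chi_\cN$.
\item Let $M$ be an $\fo_e[\cG/\cN]$-module of type $\psi$ that is free of finite rank over $\fo_e$. Then $M\otimes R^\chi_\cN$ is a direct sum of copies of $\fo_e\otimes R^{\chi\psi}_\cN$.
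\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because $|Z|$ is prime to $p$ and group algebras of finite groups are self-injective. For (b), note that $\cN/\cN'$ is a $p$-group. Hence all composition factors of $\Ind_{Z\cN'}^{Z\cN}\chi$ equal $\chi$, and we induce a composition series to $\cG$. Part (c) is the projection formula $M\otimes\Ind\chi\cong\Ind(M\otimes\chi)$.
\end{proof}

Set $\varrho^\chi(N,e)=\rk_{\fo_e\otimes R^\chi_N}(A)$. This quantity is nondecreasing in $N$ by Lemmas~\ref{filtration} and~\ref{induced}(b), and nondecreasing in $e$ by Lemma~\ref{reduction}. We may therefore define
\begin{equation}\label{limit}
\rk^\chi(A)=\sup_{N,e}\varrho^\chi(N,e)=\lim_{e\to\infty}\varrho^\chi(e,e)=\lim_{N\to\infty}\rk_{\bK\otimes R^\chi_N}(A).
\end{equation}
Monotonicity along pro-$p$ towers is well known, see~\cite{BLLS}. The extra parameter $e$ is needed because the coefficients of $A$ need not be constants.

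\begin{proposition}\label{upper}
For every $G$-module $V$ of type $\chi$ and every character $\psi$ of $Z$ we have
\[
\rk_{V_\bK\otimes R^\psi_1}(A)\le\rk^{\chi\psi}(A).
\]
\end{proposition}
\begin{proof}
The group $\cG(e)$ acts trivially on $M=V\otimes_{\bF_p}\fo_e$. By Lemma~\ref{filtration} and parts (b) and (c) of Lemma~\ref{induced},
\[
\rk_{M\otimes R^\psi_1}(A)\le\rk_{M\otimes R^\psi_e}(A)=\varrho^{\chi\psi}(e,e)\le\rk^{\chi\psi}(A).
\]
Let $e\to\infty$ and apply Lemma~\ref{reduction}.
\end{proof}

For a bound in the other direction we will have to find many copies of $R^\chi_\cN$ inside a given module. Put $H=\cG/\cN$ and $h=[H:Z]$. Call a finite-dimensional $\Bbbk[H]$-module \emph{separating} if the elements of $H$ acting on it by scalars are exactly those of $Z$.

\begin{lemma}\label{free}
Let $T_1,\dots,T_{hs}$ be separating modules of dimension at most $D$. Let $T'$ be a finite-dimensional $\Bbbk[H]$-module on which $Z$ acts by scalars. Suppose that $T=T_1\otimes\dots\otimes T_{hs}\otimes T'$ has type $\chi$. Then $T$ contains a direct sum of copies of $R^\chi_\cN$ of codimension at most $(1-D^{-h})^s\dim T$.
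\end{lemma}
\begin{proof}
Since $\Bbbk$ is infinite, each $T_i$ contains a nonzero vector $v_i$ that is not an eigenvector of any element of $H\setminus Z$. Let $g_1,\dots,g_h$ represent the cosets of $Z$. For fixed $i$, the vectors $g_1v_i,\dots,g_hv_i$ span distinct lines.

Put $v=v_1\otimes\dots\otimes v_h$ and fix $k\le h$. For $i\le h$ choose a functional $\phi_i$ on $T_i$ with $\phi_i(g_kv_i)\ne0$, and with $\phi_i(g_iv_i)=0$ if $i\ne k$. Then $\phi_1\otimes\dots\otimes\phi_h$ is nonzero on $g_kv$ and vanishes on $g_iv$ for all $i\ne k$. So the vectors $g_kv$ are linearly independent, and they span a copy of some $R^\psi_\cN$ in $T_1\otimes\dots\otimes T_h$. This copy is a direct summand by Lemma~\ref{induced}(a). Its complement accounts for at most the fraction $1-D^{-h}$ of the dimension.

Decompose each of the $s$ consecutive groups of $h$ factors in this way and expand $T$. By Lemma~\ref{induced}(c) with $e=1$, every summand except the product of $T'$ with the $s$ complements is a direct sum of copies of $R^\chi_\cN$.
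\end{proof}

\section{Degenerations of Frobenius twists}\label{twists}

Fix $d,e,m\ge1$ and integers $0\le j_1<\dots<j_m$ that are congruent modulo $f$ and satisfy $p^{j_1}\ge e$. Let $g\in GL_d(\cO)$ act on
\[
W=(\bK^d)^{\otimes m}\qquad\text{by}\qquad g^{[j_1]}\otimes\dots\otimes g^{[j_m]},
\]
and put $t_i=\pi^{p^{j_i}}$. The reduction of the obvious form $(\fo^d)^{\otimes m}$ modulo $\pi$ depends only on $g$ modulo $\pi$. We construct a form whose reduction remembers $g$ modulo $\pi^m$, up to scalars.

\begin{lemma}\label{fusion}
There is a $GL_d(\cO)$-stable form $\Lambda$ of $W$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $g\equiv1\pmod\pi$ and $g$ is scalar modulo $\pi^m$, then $g$ acts trivially on $\Lambda/\pi^e\Lambda$.
\item If $g$ acts on $\Lambda/\pi\Lambda$ by a scalar, then $g$ is scalar modulo $\pi^m$.
\end{enumerate}
\end{lemma}

\begin{example}
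Let $m=2$. The form constructed below is spanned by the tensors
\[
v\otimes v'\qquad\text{and}\qquad\frac{v\otimes v'-v'\otimes v}{t_1-t_2},\qquad v,v'\in\fo^d.
\]
Its reduction has $\mathrm{Sym}^2(\Bbbk^d)$ as a submodule and $\bigwedge^2\Bbbk^d$ as the quotient. An element $1+\pi x$ acts trivially on both. However, $g^{[j_1]}-g^{[j_2]}$ is divisible by $t_1-t_2$, and the quotient recovers $x$ modulo $\pi$, up to a field automorphism. This term is visible in the extension. For general $m$ higher divided differences play the same role.
\end{example}

\begin{proof}[Proof of Lemma~\ref{fusion}]
Consider the ring
\[
B=\fo[z]\big/\textstyle\prod_i(z-t_i),
\]
which is free over $\fo$ with basis $1,z,\dots,z^{m-1}$. Evaluation at the distinct points $t_i$ identifies $B\otimes_\fo\bK$ with $\bK^m$. All $t_i$ are divisible by $\pi^e$, so $z^m\in\pi^eB$ and $B/\pi B=\Bbbk[z]/z^m$. Hence there is a ring homomorphism
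\[
\theta\colon\cO\to B,\qquad\sum_kc_k\pi^k\mapsto\sum_kc_k^{p^{j_1}}z^k.
\]
It induces an injection $\cO/\pi^m\to B/\pi B$. As the $j_i$ are congruent modulo $f$, we have $\theta(c)(t_i)=c^{p^{j_i}}$ for all $c\in\cO$ and all $i$.

Let $\cP$ be the module of homogeneous polynomials of degree $m$, with coefficients in $\fo$, in the $dm$ coordinates of a row vector $y=(y_1,\dots,y_d)\in B^d$. The group $GL_d(\cO)$ acts on $\cP$ by $(g\Phi)(y)=\Phi(y\,\theta(g))$. Over $\bK$ we may use the $m$ vectors $y(t_1),\dots,y(t_m)\in\bK^d$ as coordinates, and $g$ multiplies $y(t_i)$ by $g^{[j_i]}$. So the polynomials that are linear in each of these $m$ vectors form a copy of $W$ in $\cP\otimes_\fo\bK$. We set
\[
\Lambda=W\cap\cP.
\]
This is a stable form, and $\Lambda/\pi^e\Lambda$ embeds into $\cP/\pi^e\cP$.

(a) Write $g=cg'$, where $c\in1+\pi\cO$ is a scalar and $g'\equiv1\pmod{\pi^m}$. The scalar $c$ acts on $W$ by $\prod_ic^{p^{j_i}}$, which is $1$ modulo $\pi^e$. Also $\theta(g')\equiv1\pmod{\pi^eB}$, so $g'$ acts trivially on $\cP/\pi^e\cP$.

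(b) For $x\in B$, let $\Nm(x)$ be the determinant of multiplication by $x$, and let $x^\#\in B$ be the image of $1$ under the adjugate of this operator. Then $xx^\#=\Nm(x)$. The coordinates of $x^\#$ are homogeneous polynomials of degree $m-1$ over $\fo$ in the coordinates of $x$, and $x^\#(t_i)=\prod_{i'\ne i}x(t_{i'})$. Consequently, for $1\le k,l\le d$,
\[
(y_ky_l^\#)(t_i)=y_k(t_i)\prod_{i'\ne i}y_l(t_{i'}),
\]
which is linear in each of $y(t_1),\dots,y(t_m)$. Each coordinate of $y_ky_l^\#$ in the basis $1,z,\dots,z^{m-1}$ belongs to $\cP$ and is a $\bK$-linear combination of these $m$ values. It therefore belongs to $\Lambda$.

Suppose that $g$ acts on $\Lambda/\pi\Lambda$ by $\kappa\in\Bbbk^*$. Let $y\in(B/\pi B)^d$ and $y'=y\,\theta(g)$. Then
\[
y'_k(y'_l)^\#=\kappa\,y_ky_l^\#\quad\text{in }B/\pi B\quad\text{for all }k,l.
\]
Assume that $y_l$ is a unit. The case $k=l$ gives $\Nm(y'_l)=\kappa\Nm(y_l)\ne0$, so $y'_l$ is a unit too. Dividing by this equality gives $y'_k/y'_l=y_k/y_l$ for all $k$. Thus $y\,\theta(g)$ is a multiple of $y$ whenever some coordinate of $y$ is a unit. Apply this to the standard basis vectors and to their pairwise sums. We find that $\theta(g)$ is scalar modulo $\pi B$, and so $g$ is scalar modulo $\pi^m$.
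\end{proof}

\section{The approximation theorem}\label{approximation}

Call a sequence of $G$-modules $V_k$ \emph{diffuse} if, for every $D$, the composition factors of $V_k$ of size less than $D$ have total dimension $o(\dim V_k)$. A sequence of irreducible modules is diffuse exactly when their sizes tend to infinity.

\begin{theorem}\label{main}
For every diffuse sequence of $G$-modules $V_k$ of type $\chi$, the numbers $\rk_{V_k}(A)$ converge to the number $\rk^\chi(A)$ defined in~\eqref{limit}.
\end{theorem}

The heart of the proof is a lower bound that is uniform under twisting by modules of the first congruence quotient.

\begin{proposition}\label{lower}
For every $\eps>0$ there is a $D$ with the following property. If $L$ is an irreducible $G$-module of type $\chi$ and size at least $D$, and $S\ne0$ is a finite-dimensional $\Bbbk[\cG/Z\cG(1)]$-module, then
\[
\rk_{L_\bK\otimes S}(A)\ge\rk^\chi(A)-\eps.
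\]
\end{proposition}
\begin{proof}
Choose $e\ge1$ and $0<\eta<1$ with $(1-\eta)\varrho^\chi(e,e)\ge\rk^\chi(A)-\eps$.

We first choose the remaining parameters. Consider the finitely many tuples $\mathbf V=(V_1,\dots,V_u)$ in which $V_a$ is an irreducible $G_a$-module with nonzero restricted highest weight. Let $\cS_m(\mathbf V)$ consist of those $(g_1,\dots,g_u)\in\cG$ for which each $g_a$ acts on $V_a\otimes\cO/\pi^m$ by a scalar. These are open normal subgroups that decrease with $m$. Their intersection is $Z$. Indeed, over an algebraically closed field the elements of $G_a$ acting on $V_a$ by scalars form a proper closed normal subgroup, and so they are central.

By compactness there is an $m\ge e$ such that $\cS_m(\mathbf V)\subset Z\cG(e)$ for all $\mathbf V$. Put $\cN(\mathbf V)=\cS_m(\mathbf V)\cap\cG(e)$, so that
\[
\cG(m)\subset\cN(\mathbf V)\subset\cG(e),\qquad\cS_m(\mathbf V)=Z\cN(\mathbf V).
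\]
Let $h_0=[\cG:\cG(m)]$ and $D_0=\max_{\mathbf V}\prod_a(\dim V_a)^m$. Choose $s$ with $(1-D_0^{-h_0})^s\le\eta$.

Now let $L=L_1\boxtimes\dots\boxtimes L_u$ and apply~\eqref{steinberg} to each $L_a$. If $\dim L_a$ is large, its highest weight has many nonzero digits. Discard the positions $j$ with $p^j<e$ and use the pigeonhole principle. This gives a $D$, depending only on the parameters chosen so far, such that the following holds when $L$ has size at least $D$. There is a tuple $\mathbf V$ for which every $L_a$ has at least $mh_0s$ tensor factors of the form $V_a^{[j]}$, where $p^j\ge e$ and, for fixed $a$, the positions $j$ are congruent modulo $f$.

Put $\cN=\cN(\mathbf V)$ and $h=[\cG:Z\cN]\le h_0$. For each $a$, select $hs$ disjoint groups of $m$ such factors. Let $W_i$ be the product over $a$ of the $i$-th groups. Then
\[
L_\bK\otimes S\cong W_1\otimes_\bK\dots\otimes_\bK W_{hs}\otimes_\bK W',
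\]
where $W'$ is the product of $S$ and all the unused factors. Let $\Lambda_i\subset W_i$ be the product over $a$ of the forms given by Lemma~\ref{fusion}. Let $\Lambda'\subset W'$ be the obvious form, obtained from $S$ and the unused factors by extending scalars to $\fo$.

The group $\cN$ acts trivially on $\Lambda_i/\pi^e\Lambda_i$ by Lemma~\ref{fusion}(a). It acts trivially on $\Lambda'/\pi^e\Lambda'$ because $\cN\subset\cG(e)$. The group $Z$ acts on all these modules by scalars. A tensor product of invertible operators is scalar only if all its factors are. So, by Lemma~\ref{fusion}(b), an element acting by a scalar on $\Lambda_i/\pi\Lambda_i$ lies in $\cS_m(\mathbf V)=Z\cN$. Thus each $\Lambda_i/\pi\Lambda_i$ is a separating module for $H=\cG/\cN$, of dimension at most $D_0$.

Let $\Lambda$ be the tensor product of all these forms and let $M=\Lambda/\pi^e\Lambda$. By Lemma~\ref{free}, the module $M/\pi M$ contains a direct sum $P$ of copies of $R^\chi_\cN$ with $\dim P\ge(1-\eta)\dim M/\pi M$. The $\fo_e[H]$-module $\fo_e\otimes P$ is projective, so the map $\fo_e\otimes P\to P\subset M/\pi M$ lifts to $M$. The lift is a map of free $\fo_e$-modules that is injective modulo $\pi$, hence it is injective. Lemmas~\ref{reduction}, \ref{filtration} and~\ref{induced}(b) now give
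\[
\rk_{L_\bK\otimes S}(A)\ge\rk_M(A)\ge(1-\eta)\rk_{\fo_e\otimes R^\chi_\cN}(A)\ge(1-\eta)\varrho^\chi(e,e).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Lemma~\ref{filtration} to a composition series of $V_k$ and use Proposition~\ref{lower}. For every $S$ as in that proposition we get
\begin{equation}\label{liminf}
\liminf_k\rk_{(V_k)_\bK\otimes S}(A)\ge\rk^\chi(A).
\end{equation}
Taking $S=\Bbbk$ proves that $\liminf_k\rk_{V_k}(A)\ge\rk^\chi(A)$.

For the trivial character we have $R^1_1=\Bbbk[\cG/Z\cG(1)]$. Let $h_1>1$ be the dimension of this module, and let $S$ be its quotient by the trivial submodule. Proposition~\ref{upper} and Lemma~\ref{filtration} give
\[
h_1\rk^\chi(A)\ge h_1\rk_{(V_k)_\bK\otimes R^1_1}(A)\ge\rk_{V_k}(A)+(h_1-1)\rk_{(V_k)_\bK\otimes S}(A).
\]
Together with~\eqref{liminf} this shows that $\limsup_k\rk_{V_k}(A)\le\rk^\chi(A)$.
\end{proof}

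Every $\chi$ is the type of irreducible modules of arbitrarily large size. So the theorem shows that $\rk^\chi(A)$ does not depend on the choice of $R$ or of its embedding. Being a pointwise limit of Sylvester matrix rank functions on $K[G(K)]$, the function $\rk^\chi$ is one itself.

Let $\Gamma\subset G(K)$ be a subgroup of type $FP_\infty$. Choose a resolution of $\bF_p$ by free $\bF_p[\Gamma]$-modules of finite ranks $c_i$, with differentials $\partial_i$. For every finite-dimensional $\Gamma$-module $V$ in characteristic $p$,
\begin{equation}\label{betti}
\frac{\dim H_i(\Gamma,V)}{\dim V}=c_i-\rk_V(\partial_i)-\rk_V(\partial_{i+1}).
\end{equation}
Take $R$ such that $\Gamma\subset G(R)$ and put $\Gamma_N=\Gamma\cap\cG(N)$.

\begin{cor}\label{homology}
Along every diffuse sequence $V_k$ of type $\chi$, the ratio
\[
\dim H_i(\Gamma,(V_k)_K)/\dim V_k
\]
tends to $\beta_i^\chi(\Gamma)=c_i-\rk^\chi(\partial_i)-\rk^\chi(\partial_{i+1})$. Moreover,
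\[
\frac1{|Z|}\sum_\chi\beta_i^\chi(\Gamma)=\lim_{N\to\infty}\frac{\dim H_i(\Gamma_N,\bF_p)}{[\Gamma:\Gamma_N]}.
\]
\end{cor}
\begin{proof}
The first claim follows from Theorem~\ref{main} and~\eqref{betti}. For the second, note that the $|Z|$ modules $R^\chi_N$ have equal dimensions. As a $\Gamma$-module, their sum is a multiple of $\Bbbk[\Gamma/\Gamma_N]$. Now apply~\eqref{limit}, \eqref{betti} and Shapiro's lemma.
\end{proof}

\begin{remark}\label{sharp}
The condition on sizes is necessary. Suppose that $K$ is not algebraic over $\bF_p$, so that $G_a(K)$ contains a nonabelian free group. Let $g_1,\dots,g_{2d}\in G_a(K)$ generate a free group of rank $2d$, and put
\[
A=\sum_{w\in S_{2d}}\operatorname{sgn}(w)\,g_{w(1)}\cdots g_{w(2d)}.
\]
By the Amitsur--Levitzki theorem, $\rk_L(A)=0$ for every irreducible $L$ with $\dim L_a\le d$. For large $N$ the products occurring in $A$ are distinct modulo $Z\cG(N)$. So $A$ acts nontrivially on $R^\chi_N$, and $\rk^\chi(A)>0$.
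\end{remark}

\begin{remark}
Assuming that $G$ is split and simply connected loses nothing. After extending $K$ to its algebraic closure, every semisimple group is a central quotient of such a $G$. Its irreducible modules and Weyl modules are then $G$-modules, and the group elements occurring in $A$ can be lifted to $G(K)$.
\end{remark}

\section{Weyl modules}\label{weylmodules}

To complete the proof of Theorem~\ref{thma} we show that Weyl modules also form diffuse sequences. The result covers their duals as well, since diffuseness is preserved by duality.

\begin{theorem}\label{weyl}
A sequence of Weyl modules whose sizes tend to infinity is diffuse.
\end{theorem}

The composition factors of an outer product are the outer products of composition factors. So we may assume that $G$ is almost simple. Let $X$ be its weight lattice and $\Phi^+$ its set of positive roots. Let $m_\la(\mu)$ be the multiplicity of the weight $\mu$ in the Weyl module $V(\la)$, and consider the probability measure $P_\la=m_\la/\dim V(\la)$ on $X$.

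\begin{lemma}\label{shift}
Let $\alpha$ be a simple root and suppose that $c=\langle\la,\alpha^\vee\rangle\ge1$. Then
\[
\sum_{\mu\in X}|P_\la(\mu)-P_\la(\mu+\alpha)|\le\frac{2|\Phi^+|}{c+1}.
\]
\end{lemma}
\begin{proof}
Weyl modules have the same characters as the complex irreducible modules, so we may work over $\mathbb C$. Let $\omega$ be the fundamental weight corresponding to $\alpha$. By the Borel--Weil theorem, the sum of all irreducible modules is an integral domain under the Cartan product. Multiplying by vectors of weights $\omega$ and $\omega-\alpha$ in $V(\omega)$ therefore gives
\[
m_\la(\mu+\omega)\ge m_{\la-\omega}(\mu),\qquad m_\la(\mu+\omega-\alpha)\ge m_{\la-\omega}(\mu).
\]
So the sum in question is at most $2\bigl(1-\dim V(\la-\omega)/\dim V(\la)\bigr)$. For $\beta\in\Phi^+$ we have $\langle\la+\rho,\beta^\vee\rangle\ge(c+1)\langle\omega,\beta^\vee\rangle$. Weyl's dimension formula now gives
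\[
\frac{\dim V(\la-\omega)}{\dim V(\la)}=\prod_{\beta\in\Phi^+}\left(1-\frac{\langle\omega,\beta^\vee\rangle}{\langle\la+\rho,\beta^\vee\rangle}\right)\ge1-\frac{|\Phi^+|}{c+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weyl}]
Fix $D$ and let $\Sigma\subset X$ be the set of all weights of irreducible modules of dimension less than $D$. It suffices to show that $P_\la(\Sigma)\to0$ as $\dim V(\la)\to\infty$.

Let $\Omega$ be the finite set of all weights of restricted irreducible modules, and let $s=\lceil\log_2D\rceil$. By~\eqref{steinberg}, every element of $\Sigma$ is a sum of $s$ terms $p^j\mu$ with $\mu\in\Omega$. Hence, for every $N\ge1$, the set $\Sigma$ meets at most $((N+1)|\Omega|)^s$ cosets of $p^NX$.

Choose the simple root $\alpha$ that maximizes $\langle\la,\alpha^\vee\rangle$, and let $\delta_\la$ be the corresponding bound in Lemma~\ref{shift}. Then $\delta_\la\to0$ as $\dim V(\la)\to\infty$. Let $x$ be a coset of $p^NX$. Since $\langle\alpha,\alpha^\vee\rangle=2$, the cosets $x+k\alpha$ with $0\le k<p^{N-1}$ are distinct. Also $P_\la(x)\le P_\la(x+k\alpha)+k\delta_\la$. Averaging over $k$ gives $P_\la(x)\le p^{1-N}+p^{N-1}\delta_\la$. Therefore
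\[
\limsup P_\la(\Sigma)\le((N+1)|\Omega|)^sp^{1-N},
\]
and the right-hand side tends to $0$ as $N\to\infty$.
\end{proof}

\section{Buildings and cocompact lattices}\label{buildings}

Let $E$ be a local field of characteristic $p$ with ring of integers $\cO_E$ and uniformizer $\varpi$, and let $n\ge2$. Denote the Euler characteristic of a group by $\Eul$.

\begin{theorem}\label{garland}
Let $\Gamma$ be a cocompact lattice in $SL_n(E)$ or $PGL_n(E)$. Let $V_k$ be irreducible modules or Weyl modules of the ambient group with $\dim V_k\to\infty$. Then
\[
\lim_{k\to\infty}\frac{\dim H_i(\Gamma,(V_k)_E)}{\dim V_k}=0\qquad\text{for }i<n-1.
\]
If $\Gamma$ is torsion-free, then the limit for $i=n-1$ exists and equals $(-1)^{n-1}\Eul(\Gamma)$.
\end{theorem}

By Proposition~\ref{upper}, exact vanishing for one well-chosen module will be enough. The standard representation is such a module, thanks to a complex introduced by Lusztig~\cite[Chapter 1]{Lus}. Let $Y$ be an $n$-dimensional vector space over a finite field. Put $\cL_0(Y)=Y$ and
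\[
\cL_i(Y)=\bigoplus_{0\ne Y_1\subsetneq\dots\subsetneq Y_i\subsetneq Y}Y_1\qquad(i\ge1).
\]
The differential is the alternating sum of the maps that omit one member of the flag. When $Y_1$ is omitted, one uses its inclusion into $Y_2$, or into $Y$ if $i=1$. We include a proof of Lusztig's result in the form that we need.

\begin{lemma}\label{lusztig}
The complex $\cL(Y)$ has homology only in degree $n-1$.
\end{lemma}
\begin{proof}
Fix a complete flag $0=F_0\subset\dots\subset F_n=Y$ and filter every coefficient space by its intersections with the $F_j$. Let $\mathcal Y_j$ be the poset of proper subspaces $Y'\subset Y$ with $Y'\cap F_j\not\subset F_{j-1}$. The $j$-th graded piece is the augmented chain complex of $\mathcal Y_j$ with coefficients in $F_j/F_{j-1}$, shifted up by one degree.

For $j<n$ this poset is contractible, by the inclusions $Y'\supset Y'\cap F_j\subset F_j$. For $j=n$ it is the poset of nonempty proper affine subspaces of an $(n-1)$-dimensional affine space. This is the proper part of a geometric lattice of rank $n$. By Folkman's theorem~\cite{Fo}, its reduced homology is concentrated in degree $n-2$.
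\end{proof}

The next proof uses a coefficient system of lattices on the building. For related uses of such systems see Teitelbaum~\cite{Te} and Grosse-Kl\"onne~\cite{GK}.

\begin{proposition}\label{standard}
If $\Delta$ is a torsion-free cocompact lattice in $SL_n(E)$, then $H_i(\Delta,E^n)=0$ for $i\ne n-1$.
\end{proposition}
\begin{proof}
The Bruhat--Tits building $\mathcal B$ of $SL_n(E)$ is contractible of dimension $n-1$, and $\Delta$ permutes its simplices freely with finitely many orbits. A simplex $\sigma$ corresponds to a chain of $\cO_E$-lattices in $E^n$ that is stable under multiplication by $\varpi^{\pm1}$. For a lattice $M$, let $\nu(M)$ be the valuation of the determinant of a basis. The function $\nu$ is $SL_n(E)$-invariant, strictly decreases under inclusion, and satisfies $\nu(\varpi M)=\nu(M)+n$.

For $c\in\bZ$, let $U^c_\sigma$ be the smallest lattice in the chain of $\sigma$ with $\nu<c+n$. If $\tau$ is a face of $\sigma$, then $U^c_\sigma\subset U^c_\tau$. So the modules $C^c=\bigoplus_\sigma U^c_\sigma$ are $\Delta$-stable subcomplexes of the chain complex of $\mathcal B$ with coefficients in $E^n$. They satisfy $C^{c+1}\subset C^c$ and $C^{c+n}=\varpi C^c$.

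The lattices $U^c_\sigma$ and $U^{c+1}_\sigma$ differ exactly when the chain of $\sigma$ contains a lattice $M$ with $\nu(M)=c$. Such an $M$ is unique. In this case $U^{c+1}_\sigma=\varpi M$, and $U^c_\sigma$ is the next larger member of the chain. The simplices containing the vertex $[M]$ correspond to flags in $M/\varpi M$. Therefore
\[
C^c/C^{c+1}\cong\bigoplus_{\nu(M)=c}\cL(M/\varpi M),
\]
and $\Delta$ permutes the summands freely.

Now pass to $\Delta$-coinvariants. This preserves the filtration and its quotients, because $\Delta$ permutes the simplices freely. We obtain a complex $C=(C^0)_\Delta$ of finitely generated free $\cO_E$-modules. Its reduction $C/\varpi C$ has a finite filtration whose quotients are sums of Lusztig complexes. By Lemma~\ref{lusztig}, $H_i(C/\varpi C)=0$ for $i\ne n-1$. This group contains $H_i(C)/\varpi H_i(C)$, so $H_i(C)=0$ by Nakayama's lemma. Finally, $C\otimes_{\cO_E}E$ computes $H_*(\Delta,E^n)$.
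\end{proof}

\begin{proof}[Proof of Theorem~\ref{garland}]
Suppose first that $\Gamma$ is a torsion-free lattice in $SL_n(E)$. It has the finite classifying space $\Gamma\backslash\mathcal B$. Take $G=SL_n$ and $K=E$, and choose $R\subset E$ and an embedding $R\subset\cO$ as in Corollary~\ref{homology}. Let $U$ be the standard $G$-module and $\chi_0$ its type.

The subgroup $\Gamma_1$ has finite index in $\Gamma$, so Proposition~\ref{standard} gives $H_i(\Gamma_1,U_E)=0$ for $i<n-1$. This is a statement about ranks of matrices over $R$, and so $H_i(\Gamma_1,U_\bK)=0$ as well. By Shapiro's lemma and Lemma~\ref{induced}(a),
\[
H_i(\Gamma,U_\bK\otimes R^\psi_1)=0\qquad\text{for all }\psi.
\]
Proposition~\ref{upper} and~\eqref{betti} now give $\beta_i^{\chi_0\psi}(\Gamma)\le0$. As $\psi$ is arbitrary, $\beta_i^\chi(\Gamma)=0$ for every $\chi$. There are finitely many types, so the first claim follows from Corollary~\ref{homology} and Theorem~\ref{weyl}.

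Now let $\Gamma$ be arbitrary. It is finitely generated and linear, hence residually finite. It has finitely many conjugacy classes of finite subgroups, because it acts properly and cocompactly on $\mathcal B$. So it is virtually torsion-free. In the case of $PGL_n(E)$, the image of $\Gamma$ in $E^*/(E^*)^n$ under the determinant is finite, being finitely generated abelian of finite exponent. Hence a subgroup of finite index is the image of a cocompact lattice in $SL_n(E)$. In both cases we find a normal subgroup $\Gamma'\subset\Gamma$ of finite index that is the isomorphic image of a torsion-free cocompact lattice in $SL_n(E)$. The Hochschild--Serre spectral sequence gives
\[
\dim H_i(\Gamma,V)\le\mathrm{const}\cdot\sum_{j\le i}\dim H_j(\Gamma',V),
\]
with a constant that depends only on $i$ and $\Gamma/\Gamma'$. This proves the first claim in general.

If $\Gamma$ is torsion-free, it acts freely on $\mathcal B$. Its homology then vanishes above degree $n-1$, and $\sum_i(-1)^i\dim H_i(\Gamma,V)=\Eul(\Gamma)\dim V$. This gives the second claim.
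\end{proof}

\begin{remark}
Since $H^i(\Gamma,V)$ is dual to $H_i(\Gamma,V^*)$ and duals of diffuse sequences are diffuse, the same proofs give Corollary~\ref{homology} and Theorem~\ref{garland} for cohomology. The speed of convergence in Theorem~\ref{main} remains open. Our argument reduces it to the speed of convergence of $\varrho^\chi(e,e)$, for which we have no estimate.
\end{remark}

\end{document}
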